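# Unknown Noise, One Badge: The Exact Scope of Robust Disclosure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that awards a quality badge rarely knows how its users turn information into choices. For a logit user with one product and an unknown rationality level, Feng, Ho, Tang and Wei (2026) show that censorship is robustly optimal under three criteria and secures 89.96% of the informed optimum. We remove the logit assumption and, separately, the restriction to one product.

We characterize the families of continuous choice models for which censorship is optimal under every monotone criterion. We then give the exact universal guarantee for every scale-invariant family of noise distributions with mode zero. For example, one explicit censorship secures $(2+\sqrt2)/4\approx85.36\%$ against all symmetric unimodal noise at once, and no policy has a better guarantee. Without any shape assumption, we determine which noise distributions admit a positive guarantee, provided an indifferent user sometimes accepts. Finally, for a logit user choosing among $n$ products, the optimal guarantee is $(1+o(1))/\ln\ln n$.

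## 1. Introduction

A marketplace wants its visitors to buy, and it decides what they learn beforehand. A common policy gives one badge to all sufficiently good listings and discloses the quality of the others. This policy, called *censorship*, is optimal when users are fully rational.

Feng, Ho, Tang and Wei (2026), henceforth FHTW, consider a logit user whose rationality level is unknown. They prove that censorship is optimal for the maximin ratio, maximin payoff and minimax regret criteria. They also prove that it obtains a fraction $0.8996$ of the payoff available to a platform that knows the rationality level, and that this constant is tight.

A platform that cannot estimate the scale of its users' errors is unlikely to know that these errors are logistic. It also usually sells several products. FHTW leave both issues open.

> **(Question 1)** *For which forms of behavioral uncertainty is censorship robustly optimal?*
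>
> **(Question 2)** *What can the platform guarantee when the choice model itself is unknown?*
>
> **(Question 3)** *What can it guarantee when the user chooses among many products?*

### 1.1 Our Contributions and Techniques

**The exact scope of censorship.** For a family of continuous response curves, censorship is optimal in every instance and under every monotone criterion if and only if every mixture of two curves in the family is S-shaped (Theorem 1). The logit family is one example.

**Tight model-free guarantees.** Theorem 2 gives the optimal guarantee $\Gamma$ for every scale-invariant family of unimodal noise distributions with mode zero. A simple rule attains it: *pool $\Gamma$ times as much mass as for a rational user.* Theorem 3 drops unimodality and characterizes when the guarantee is positive. Every entry below is tight.

| What the platform knows about the noise | Guarantee |
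|---|---|
| Logistic, unknown scale (FHTW) | $\approx0.8996$ |
| Symmetric and unimodal | $(2+\sqrt2)/4\approx0.8536$ |
| Unimodal, mode and median zero | $4/5$ |
| Unimodal, mode zero | $1/2$ |
| Symmetric only | $0$ |

**Many products.** With $n$ products and multinomial logit choice, the optimal guarantee is asymptotic to $1/\ln\ln n$ (Theorem 4). It does not depend on the number of states. If two actions earn the platform nothing, no positive guarantee exists even with three actions (Proposition 1).

**Key technical ingredient for many products.** Policies designed for different rationality levels compete for the same favorable states. We bound the damage caused by withdrawing prior mass from a policy (Lemma 4). The bound lets us run policies side by side whenever their payoffs differ by a factor somewhat larger than $\ln n$.

### 1.2 Related Work

**Quantal response.** Feng, Ho and Tang (2024) introduce rationality-robust persuasion. They prove a guarantee of $1/2$ for logit users and show that state-dependent sender payoffs admit no positive guarantee. FHTW is the closest work. We use its pooled-mass parameterization and its idea of proving quasi-concavity in the pooled mass. Our proof of Theorem 2 follows its division into two cases and shortens its reduction to two states.

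**Censorship.** For one known objective, Kolotilin, Mylovanov and Zapechelnyuk (2022) show that censorship is optimal for all priors exactly when the objective is S-shaped. Theorem 1 is the counterpart for families. Improving an arbitrary signal by a censorship through integrated distribution functions is an established technique; see Kolotilin et al. (2017) and Dall'Ara (2024), who treats type distributions with a common mode. Lemma 1 is a version of that technique, and we do not claim it as new.

**Robust persuasion.** Babichenko et al. (2021) show that an unknown monotone receiver utility costs a logarithmic factor. Their unknown-threshold obstruction and randomized thresholds are models for parts of Theorems 3 and 4. The residue classes in Section 5 resemble the shifting technique of Hochbaum and Maass (1985). Sapiro-Gheiler (2021) studies maximin payoffs when only the mean and range of the receiver's threshold are known.

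## 2. Preliminaries

**Environment.** An *instance* is a prior $\lambda$ on finitely many states. The receiver chooses action $0$ or $1$, and the sender earns $1$ from action $1$. The *value* $v$ of a state is the receiver's utility from action $0$ minus her utility from action $1$. A signaling scheme $\pi$ induces a posterior mean $X=\mathbb E[v\mid\text{signal}]$.

A public lottery over schemes is again a scheme. With two states, every distribution between the two values that has the prior mean is the law of some $X$ (Kamenica and Gentzkow, 2011).

**Response curves.** The receiver takes action $1$ with probability $W(X)$, where $W(x)=\Pr[\zeta\ge x]$ for a real-valued noise $\zeta$. Thus a *response curve* $W$ is nonincreasing and left-continuous, with limits $1$ and $0$. Write
$$U_W(\pi)=\mathbb E\,W(X),\qquad \mathrm{OPT}(W)=\sup_\pi U_W(\pi),\qquad W_\beta(x)=W(\beta x)\quad(\beta>0).$$
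The *scale family* of $W$ is $\{W_\beta\}_{\beta>0}$. A family is *scale-invariant* if it contains the scale family of each of its members.

A curve is *S-shaped* if, for some $c$, it is concave on $(-\infty,c]$ and convex on $[c,\infty)$. Equivalently, the noise is unimodal with mode $c$. The curve is *centered* if one can take $c=0$. Logit, probit and the rational response $\mathbf 1\{x\le0\}$ are centered.

**Robustness.** A *monotone criterion* for a family $\mathcal W$ is a nondecreasing function of the profile $(U_W(\pi))_{W\in\mathcal W}$. It may depend on the instance. Examples are the three criteria of FHTW and all Bayesian averages.

The *universal guarantee* $\Gamma(\mathcal W)$ is the supremum of all $\gamma$ such that every instance has a scheme with $U_W(\pi)\ge\gamma\,\mathrm{OPT}(W)$ for all $W\in\mathcal W$.

**Censorship.** Represent the value as $v(z)$, with $z$ uniform on $(0,1)$ and $v(\cdot)$ nondecreasing. Put $M(q)=\int_0^qv(z)\,dz$. The censorship with pooled mass $q\in[0,1]$ pools $\{z\le q\}$ at the mean $s(q)=M(q)/q$ and reveals the remaining states. Its payoff is
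$$U_W(q)=qW(s(q))+\int_q^1W(v(z))\,dz,$$
where the first term is zero at $q=0$. This function is upper semicontinuous in $q$.

Let $q^{\rm NP}=\Pr[v\le0]$ and $q^{\rm FR}=\max\{q:M(q)\le0\}$. The latter is the optimal pooled mass for a rational receiver.

## 3. When Censorship is Robustly Optimal

**Theorem 1.** *For a family $\mathcal W$ of response curves, consider the following statements.*

*(a) Every convex combination of two members of $\mathcal W$ is S-shaped.*

*(b) In every instance, for every scheme $\pi$, there is a $q$ with $U_W(q)\ge U_W(\pi)$ for all $W\in\mathcal W$.*

*(c) In every instance and under every monotone criterion, the supremum over censorships equals the supremum over all schemes.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). If the curves are continuous, the three statements are equivalent. For the scale family of a continuous curve $W$, they hold if and only if $W$ is centered.*

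**Consequences.** Every family of centered curves satisfies (a). The three criteria of FHTW are infima of upper semicontinuous functions of $q$, so their optima are attained. This recovers Theorem 2 of FHTW. Their level $\beta=0$ gives all schemes the same payoff and does not affect dominance.

A common mode is not required. Consider unit-variance probit curves whose unknown mean ranges over an interval of length $\ell$. The logarithm of a mixture density has second derivative at most $-1+\ell^2/4$. For $\ell>2$, an equal mixture of two sufficiently distant members is bimodal. Hence (a) holds exactly when $\ell\le2$.

**Proof overview.** For a fixed S-shaped curve, the censorships that beat $\pi$ form an interval. Condition (a) forces these intervals to meet pairwise, and hence to have a common point.

**Lemma 1.** *Let $\pi$ induce $X$. There is a unique $q\in[q^{\rm NP},q^{\rm FR}]$ with $M(q)=\mathbb E\min(X,0)$. It satisfies $U_W(q)\ge U_W(\pi)$ for every bounded function $W$ that is concave on $(-\infty,0]$ and convex on $[0,\infty)$.*

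*Proof.* By Jensen's inequality,
$$M(q^{\rm NP})=\mathbb E\min(v,0)\le\mathbb E\min(X,0)\le\min(\mathbb Ev,0)=M(q^{\rm FR}).$$
Since $M$ is continuous and strictly increasing on $[q^{\rm NP},1]$, the required $q$ exists and is unique.

Let $\alpha=\Pr[X\le0]$. Then $M(\alpha)\le\mathbb E[v;X\le0]=M(q)$, so $\alpha\le q$. Concavity gives
$$\mathbb E[W(X);X\le0]+(q-\alpha)W(0)\le qW(s(q)).\tag{1}$$

Next, $Y=v(z)\mathbf 1\{z>q\}$ and $X_+$ are nonnegative and have the same mean. We claim that $\mathbb E(X_+-t)_+\le\mathbb E(Y-t)_+$ for all $t\ge0$. If $q=1$, both sides vanish. Otherwise let $c=\inf_{z>q}v(z)$. For $t\ge c$, the right side equals $\mathbb E(v-t)_+$, and Jensen's inequality applies. On $[0,c]$, the right side is affine, the left side is convex, and the inequality holds at both endpoints.

Thus $X_+$ precedes $Y$ in the convex order, and
$$\alpha W(0)+\mathbb E[W(X);X>0]\le qW(0)+\int_q^1W(v(z))\,dz.$$
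Adding (1) completes the proof. ∎

**Lemma 2.** *If $W$ is S-shaped, then $U_W(q)$ is quasi-concave in $q$ and has maximum $\mathrm{OPT}(W)$.*

*Proof.* Translate the values so that $W$ is centered. Lemma 1 identifies the maximum. Raising $q$ within $[0,q^{\rm NP}]$ merges nonpositive signals, so $U_W$ is nondecreasing there. Raising $q$ within $[q^{\rm FR},1]$ merges nonnegative signals, so $U_W$ is nonincreasing there.

For $q\in[q^{\rm NP},q^{\rm FR}]$, the censorship has $\mathbb E\min(X,0)=M(q)$. Apply Lemma 1 to a public lottery over two such censorships. It shows that $U_W(q)$ is a concave function of the increasing quantity $M(q)$ on this interval. Hence $U_W$ first weakly rises and then weakly falls. ∎

*Proof of (a) $\Rightarrow$ (b) $\Rightarrow$ (c).* Fix $\pi$ and two curves $V_0,V_1\in\mathcal W$. Put $V_\theta=(1-\theta)V_0+\theta V_1$ and
$$I_\theta=\{q:U_{V_\theta}(q)\ge U_{V_\theta}(\pi)\}.$$
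By Lemma 2, each $I_\theta$ is a nonempty compact interval. By linearity, $I_\theta\subseteq I_0\cup I_1$.

We use the connectedness argument familiar from Sion's minimax theorem (Komiya, 1988). Suppose that $I_0\cap I_1=\emptyset$. Then each $I_\theta$ meets exactly one of them. The set $\{(\theta,q):q\in I_\theta\}$ is compact by upper semicontinuity. So the sets $\{\theta:I_\theta\cap I_i\ne\emptyset\}$, for $i=0,1$, are nonempty closed sets that partition $[0,1]$. This is impossible.

The intervals associated with the members of $\mathcal W$ therefore meet pairwise. Being compact intervals, they have a common point. This proves (b), and (c) follows by monotonicity. ∎

The remaining assertions of Theorem 1 are proved in Appendix A.

## 4. Exact Universal Performance Guarantees

### 4.1 Centered Noise: The Optimal Ratio

For $t\ge0$, define
$$N_t(W)=\frac{W(-t)+tW(1)}{1+t},\qquad N^*(W)=\sup_{t\ge0}N_t(W).$$
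In the zero-mean instance with values $-\tau$ and $1$, the censorships with $q\ge q^{\rm NP}$ have payoffs $N_t(W)$, where $t=(1-q)/q\in[0,\tau]$.

**Theorem 2.** *Let $\mathcal W$ be a scale-invariant family of centered curves. Let $t^*$ be the least $t\ge0$ such that*
$$W(-t)+tW(1)\ge N^*(W)\quad\text{for all }W\in\mathcal W.\tag{2}$$
*Then $\Gamma(\mathcal W)=1/(1+t^*)$. In every instance, the censorship with pooled mass $q^{\rm FR}/(1+t^*)$ achieves this guarantee. Two-state instances show that no scheme has a better one.*

The left side of (2) equals $(1+t)N_t(W)$ and is continuous and nondecreasing in $t$. In particular, it is at least $N_\tau(W)$ for $\tau\le t$. Concavity gives $W(-\tau)\le\tau W(-1)$ for $\tau\ge1$, so (2) holds at $t=1$. Thus $t^*$ exists.

**Corollary 1.**

*(i) For the family of all symmetric unimodal noise distributions, $t^*=3-2\sqrt2$ and $\Gamma=(2+\sqrt2)/4$.*

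*(ii) For the family of all centered curves with $W(0)\ge p$, where $0\le p<1$,*
$$t^*=\Bigl(1+\sqrt{p/(1-p)}\Bigr)^{-2}.$$
*In particular, $\Gamma=4/5$ for $p=1/2$ and $\Gamma=1/2$ for $p=0$.*

**The limited value of knowing the model.** Part (i) covers logit, probit, Laplace and Cauchy noise at all scales, together with all their mixtures. Giving up the logit assumption costs less than five percentage points of the guarantee.

*Proof of Theorem 2.* **The guarantee.** Write $Q=q^{\rm FR}$. If $Q=0$, Lemma 1 shows that full revelation is optimal for every $W\in\mathcal W$. So assume $Q>0$. Fix $t>t^*$, and put $\gamma=1/(1+t)$ and $q=\gamma Q$. By upper semicontinuity, it suffices to prove $U_W(q)\ge\gamma\,\mathrm{OPT}(W)$ for each such $t$. By Lemma 1, $\mathrm{OPT}(W)=U_W(r)$ for some $r\in[q^{\rm NP},Q]$.

If $r\ge q$, then $s(q)\le s(r)$, and
$$U_W(q)\ge qW(s(r))+\int_r^1W(v(z))\,dz\ge\frac qr\,U_W(r)\ge\gamma U_W(r).$$

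If $r<q$, then $v>0$ on $(r,1)$. Put $b=-M(q)/(Q-q)$, so that $s(q)=-tb$. Since $M(Q)\le0$, the number $b$ is at least the average of $v$ on $(q,Q)$. Hence $0<v\le b$ on $(r,q)$. Convexity and monotonicity of $W$ give
$$A:=\int_q^1W(v(z))\,dz-(Q-q)W(b)\ge0.$$
The two payoffs are
$$U_W(q)=Q\,N_t(W_b)+A,$$
$$U_W(r)=\Bigl[rW(s(r))+\int_r^qW(v(z))\,dz+(Q-q)W(b)\Bigr]+A.$$

The bracket integrates $W$ against a measure of mass $Q$ supported on $[s(r),b]$. Its first moment is $M(q)+(Q-q)b=0$. After normalization, this measure is a feasible law of posterior means for the zero-mean instance with values $s(r)<0<b$. By Lemma 1, the bracket is at most $QN^*(W_b)$. Applying (2) to $W_b$ gives $N_t(W_b)\ge\gamma N^*(W_b)$. Therefore $U_W(q)\ge\gamma U_W(r)$.

**Tightness.** There is nothing to prove if $t^*=0$. Otherwise fix $0<t<t^*$. There are $W\in\mathcal W$ and $\tau>t$ with $(1+t)N_t(W)<N_\tau(W)$. Take the zero-mean instance with values $-\tau$ and $1$. By Lemma 1, we need only consider the censorships indexed by $t'\in[0,\tau]$.

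If $t'\le t$, quasi-concavity gives $N_{t'}(W)\le N_t(W)<\mathrm{OPT}(W)/(1+t)$.

If $t'>t$, let $\beta\to\infty$. For every $t''>0$ we have $N_{t''}(W_\beta)\to1/(1+t'')$. Hence $\mathrm{OPT}(W_\beta)\to1$, and the ratio of censorship $t'$ tends to $1/(1+t')$.

So $\Gamma(\mathcal W)\le1/(1+t)$. Let $t\uparrow t^*$. ∎

*Proof of Corollary 1.* Fix $0<t<\tau$. Write $w_0=W(0)$, $w=W(1)$ and $D=W(-\tau)-w_0$. Concavity gives $W(-t)\ge w_0+tD/\tau$. Thus $W(-t)+tW(1)\ge N_\tau(W)$ follows from
$$\tau w_0\ge\Bigl(1-\frac{t(1+\tau)}{\tau}\Bigr)(D+\tau w).\tag{3}$$
The two inequalities are equivalent when $W$ is affine on $[-\tau,0]$.

(i) Symmetry gives $w_0\ge1/2$ and $w=1-W(-1)$. If $\tau\ge1$, concavity gives $D\le\tau(1-w-w_0)$. Then $D+\tau w\le\tau w_0$, and (3) holds.

If $\tau<1$, then $w\le1-w_0-D$, so $D+\tau w\le w_0$. Hence (3) holds whenever $t\ge\tau(1-\tau)/(1+\tau)$. The maximum of this expression is $3-2\sqrt2$, at $\tau=\sqrt2-1$. Noise uniform on $[-\tau,\tau]$ has $w_0=D=1/2$ and $w=0$, so it violates (2) for every smaller $t$.

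(ii) We have $D+\tau w\le1-w_0+\tau w_0$. If $w_0=1$, this proves (3). Otherwise put $\omega=w_0/(1-w_0)$. Then (3) holds whenever
$$\frac1t\le\Bigl(1+\frac1\tau\Bigr)(1+\tau\omega).$$
The right side is at least $(1+\sqrt\omega)^2$, which proves the upper bound on $t^*$.

For the matching bound, let $W$ fall linearly from $1$ at $-\tau$ to $p$ at $0$, and let $W(x)=pe^{-\delta x}$ for $x\ge0$. For $p>0$, take $\tau=\sqrt{(1-p)/p}$ and let $\delta\downarrow0$. For $p=0$, let $\tau\to\infty$. When $p=1/2$, these curves have median zero. ∎

### 4.2 Arbitrary Noise: When the Ratio is Positive

We now impose no shape restriction. Let $\breve W$ be the greatest convex function below $W$ on $[0,\infty)$.

**Theorem 3.** *Let $W$ be a response curve with $W(0)>0$. Its scale family has a positive universal guarantee if and only if $W\le C\breve W$ on $[0,\infty)$ for some finite $C$. In that case, pooling mass $q^{\rm FR}$ guarantees $W(0)/C$.*

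The condition holds for every positive curve that is eventually convex, including logit and probit with any fixed bias. It fails for noise equal to $\pm1$ with equal probability, since then $W(1)=1/2$ and $\breve W(1)=0$. This gives the last row of the table in Section 1.1. The proof is in Appendix B.

## 5. With Many Products, the Optimal Guarantee is Doubly Logarithmic

Each state now specifies a vector of utilities for $n$ products, and the outside option has utility zero. At posterior mean $u\in\mathbb R^n$, a multinomial logit receiver buys some product with probability $\sigma(L_\beta(u))$, where
$$L_\beta(u)=\ln\sum_{j=1}^ne^{\beta u_j},\qquad\sigma(y)=\frac1{1+e^{-y}}.$$
At $\beta=\infty$, she buys exactly when $\max_ju_j\ge0$. The sender earns $1$ from any purchase. Let $\Gamma_n$ be the universal guarantee over $\beta\in[0,\infty]$. FHTW prove that $\Gamma_1\approx0.8996$.

**Theorem 4.** *As $n\to\infty$,*
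$$\bigl|\,1/\Gamma_n-\ln\ln n\,\bigr|\le\ln\ln\ln n+O(1).$$
*Moreover, put $\kappa=1+\frac14\ln n$. For every $n\ge1$ and every integer $K\ge3$,*
$$\Gamma_n\ge\frac{K-2}{\lceil K\ln(1+3\kappa K)\rceil+5K}.\tag{4}$$

The result depends on there being only one action that earns nothing.

**Proposition 1.** *Suppose that a logit receiver has three actions and the sender earns $1$ from the first and $0$ from the others. For every $J\ge2$, there is an instance with $J+1$ states in which every scheme has worst-case ratio at most $58/J$.*

Proposition 1 is proved in Appendix C.

**Proof overview of Theorem 4.** We choose a near-optimal policy for each payoff level on a geometric grid. Policies at distant levels can be made to use disjoint parts of the prior at little cost. The sender then needs to randomize only over a range of levels whose logarithmic width is about $\ln\ln n$.

Put $h=\ln n$. A *pool* is a nonnegative vector $\nu$ of state masses. It has total mass $|\nu|$, a mean utility vector $u$, and *value* $|\nu|\sigma(L_\beta(u))$. A *packing* is a countable collection of pools whose sum is at most $\lambda$. Revealing the unused mass turns a packing into a scheme that earns at least the packing's total value.

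Let $Q=\mathrm{OPT}(\infty)$. This is the largest mass of a packing in which every pool has $\max_ju_j\ge0$. Such a packing has value at least $Q/2$ at every finite $\beta$. Let $R(\beta)$ be the payoff from full revelation.

Call a pool *$\beta$-marginal* if $L_\beta(u)\ge0$ and $\max_ju_j<0$. Its value is at least half its mass. At every smaller $\beta$, it remains marginal and has at least the same value. Let $G(\beta)$ be the supremum of the values of finite packings of $\beta$-marginal pools.

**Lemma 3.** *For finite $\beta$, we have $\mathrm{OPT}(\beta)\le G(\beta)+R(\beta)+Q$.*

*Proof.* By Carathéodory's theorem, some optimal scheme has finitely many signals. The posteriors with $L_\beta\le0$ form a compact convex set, on which $\sigma\circ L_\beta$ is convex. Each extreme point of this set either has $L_\beta=0$ or reveals a state.

Splitting posteriors into these extreme points does not lower the payoff. We may therefore assume that each signal is marginal, reveals a state, or has $\max_ju_j\ge0$. These three kinds contribute at most $G(\beta)$, $R(\beta)$ and $Q$, respectively. ∎

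**Lemma 4.** *Fix a finite $\beta$ and a packing whose pools all satisfy $L_\beta\ge0$. Deleting total mass $\delta$ from its pools lowers its value by at most $\kappa(\delta+Q)$.*

*Proof.* Consider a pool $\nu$ of mass $w$ and mean $u$. Delete a part $\xi$ of mass $d>0$ and mean $u^\xi$. Let $p_j=e^{\beta u_j-L_\beta(u)}$, and let $H\le h$ be the entropy of $p$. Gibbs' inequality gives $L_\beta(x)\ge\beta p\cdot x+H$ for every $x$, with equality at $x=u$. In particular, $\beta p\cdot u\ge-h$.

Put $a=\max\{0,d\beta p\cdot u^\xi\}$. If $d<w$, the remaining mean $u'$ satisfies
$$(w-d)\bigl(L_\beta(u)-L_\beta(u')\bigr)\le(w-d)\beta p\cdot(u-u')=d\beta p\cdot(u^\xi-u)\le a+dh.$$
The function $\sigma$ is increasing and $\frac14$-Lipschitz, with values in $[0,1]$. So the pool loses at most
$$d+\min\{w,(a+dh)/4\}\le\kappa d+\min\{w,a/4\}.$$
This bound also holds when $d=w$.

If $a>0$, put $\theta=a/(a+wh)$ and consider the pool $\theta\nu+(1-\theta)\xi\le\nu$. Its mass is at least $\theta w$. Its mass times the mean of $\beta p\cdot u$ is at least $-\theta wh+(1-\theta)a=0$. Hence some coordinate of its mean is nonnegative. These new pools form a packing, so $\sum\theta w\le Q$.

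Finally, checking the cases $a\le4w$ and $a\ge4w$ gives $\min\{w,a/4\}\le\kappa\theta w$. Summing over the pools proves the lemma. ∎

*Proof of Theorem 4.* **The guarantee.** The distributions of posteriors with mean $\lambda$ form a weakly compact set, and each payoff is upper semicontinuous on it. It therefore suffices to prove (4) for $\beta\in B\cup\{\infty\}$, where $B\subset[0,\infty)$ is an arbitrary nonempty finite set.

Put $y_k=e^{-k/K}$ for $k\ge1$. Call $k$ *active* if $Q\le y_k<\max_BG$. For an active $k$, let $\beta_k$ be the largest $\beta\in B$ with $G(\beta)>y_k$. Choose a packing $P_k$ of $\beta_k$-marginal pools, scaled to have value exactly $y_k$ at $\beta_k$. Its sum $\nu_k$ satisfies $|\nu_k|\le2y_k$. At every $\beta\in B$ with $G(\beta)>y_k$, its pools are marginal and its value is at least $y_k$.

Let $T=\lceil K\ln(1+3\kappa K)\rceil$ and $\Lambda=e^{T/K}\ge1+3\kappa K$. Divide the active indices into residue classes modulo $T$. Within a class, define
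$$\nu_k'=\sup_{l\ge k}\nu_l-\sup_{l>k}\nu_l\le\nu_k.$$
The suprema are taken coordinatewise over that class, and an empty supremum is zero. The vectors $\nu'_k$ telescope to a sum of at most $\lambda$. Shrink the pools of $P_k$ so that they sum to $\nu_k'$. The shrunken packings of one class then combine into a single packing.

The mass deleted from $P_k$ is at most $\sum_{l>k}|\nu_l|\le2y_k/(\Lambda-1)$. If anything is deleted, the class contains a larger active index, so $Q\le y_k/\Lambda$. At each $\beta\in B$ with $G(\beta)>y_k$, Lemma 4 therefore bounds the loss by
$$\frac{3\kappa y_k}{\Lambda-1}\le\frac{y_k}{K}.$$

Since $y_k\ge K(y_k-y_{k+1})$, the payoffs of the $T$ class schemes at $\beta\in B$ sum to at least
$$\Bigl(1-\frac1K\Bigr)\sum_{k:\,Q\le y_k<G(\beta)}y_k\ \ge\ (K-1)\bigl(e^{-1/K}G(\beta)-Q\bigr)\ \ge\ (K-2)G(\beta)-KQ.$$

Add $K$ copies of full revelation and $4K$ copies of an optimal scheme for $\beta=\infty$. At each $\beta\in B$, the payoffs now sum to at least $(K-2)(G(\beta)+R(\beta)+Q)$. At $\beta=\infty$, they sum to at least $4KQ$. By Lemma 3, the uniform public lottery over these $T+5K$ schemes proves (4).

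Taking $K=\lceil\ln\ln n\rceil$ for large $n$ gives $1/\Gamma_n\le\ln\ln n+\ln\ln\ln n+O(1)$.

**Tightness.** Let $n$ be large and put $\eta=2(\ln h)/h$. With probability $2\eta$, all products have utility $0$. Otherwise, all have utility $-1$. Let $x$ be the posterior probability of the first state. For $\tau\in[\eta,1-\eta]$, take $\beta=h/(1-\tau)\ge h$. The purchase probability is then $\sigma(\beta(x-\tau))$.

Splitting the prior into the posteriors $0$ and $\tau+\eta$ shows that
$$\mathrm{OPT}(\beta)\ge\sigma(2\ln h)\,\frac{2\eta}{\tau+\eta}.$$
Any fixed scheme earns at most $\Pr[x\ge\tau-\eta]+h^{-2}$. Suppose that it has ratio at least $\gamma$ for every $\tau$. Integrating over $\tau$ and using $\mathbb Ex=2\eta$ gives
$$\gamma\,\sigma(2\ln h)\,2\eta\ln\frac1{2\eta}\le2\eta+h^{-2}.$$
Hence $1/\gamma\ge\ln h-\ln\ln h-O(1)$. ∎

## 6. Conclusions and Future Directions

With one product, robust disclosure does not depend on the logit model. For continuous curves, censorship is optimal under all monotone criteria exactly when mixtures of the possible curves remain S-shaped. For centered noise, a fixed reduction of the classical pool attains the best universal guarantee. With $n$ products, uncertainty about rationality costs a factor asymptotic to $\ln\ln n$.

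Three questions remain. We have not determined $\Gamma_n$ for any fixed $n\ge2$. The proof of Theorem 4 does not give an efficient algorithm. Finally, the converse in Theorem 1 concerns all monotone criteria together, and the condition for the maximin ratio alone may be weaker.

## Appendix A. Missing Proofs in Section 3

*Proof of (c) $\Rightarrow$ (a) for continuous curves.* Suppose that a mixture $V$ of two members is not S-shaped. Since $U_V$ is a monotone criterion, it suffices to find an instance in which every censorship is suboptimal for $V$. Kolotilin, Mylovanov and Zapechelnyuk (2022) give such a converse for a single objective. We include a proof that needs only continuity.

Let $c$ be the supremum of the points $x$ such that $V$ is concave on $(-\infty,x]$, with $c=-\infty$ if there are none. A bounded nonconstant function is neither concave nor convex on $\mathbb R$. Hence $c<\infty$, and $V$ is not convex on $(c,\infty)$.

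There are thus two adjacent intervals in $(c,\infty)$ whose chord slopes strictly decrease. By the definition of $c$, there are two adjacent intervals to their left whose chord slopes strictly increase. Of the two inner intervals, keep the one with the larger slope. We obtain intervals $[a_i,b_i]$, $i=1,2,3$, ordered from left to right, whose middle slope exceeds both outer slopes. Choose $\alpha_0$ strictly between the middle slope and the larger outer slope.

Put $f_\alpha(x)=V(x)-\alpha x$ and $z=b_3$. Let $y$ minimize $f_{\alpha_0}$ on $[b_1,b_2]$. Then $f_{\alpha_0}(y)<f_{\alpha_0}(b_2)$. Moreover, for every $\alpha\ge\alpha_0$,
$$f_\alpha(a_1)>f_\alpha(y),\qquad f_\alpha(a_3)>f_\alpha(z).$$
Take the least $\alpha\ge\alpha_0$ for which
$$\max_{[a_1,y]}f_\alpha\ \ge\ \mu:=\max_{[y,z]}f_\alpha.$$
It exists because this inequality holds for all $\alpha\ge0$.

We have $f_\alpha(z)<\mu$, and also $f_\alpha(y)<\mu$. If $\alpha=\alpha_0$, the latter follows by comparison with $b_2$. Otherwise the two maxima are equal, and it follows by comparison with $a_1$.

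Choose $b\in(y,z)$ with $f_\alpha(b)=\mu$. Let $a$ be the last point of $[a_1,y]$ at which $f_\alpha=\mu$. Then $f_\alpha\le\mu$ on $[a,z]$.

Take the instance with values $a$ and $z$ and prior mean $y$. Splitting the prior into the posterior means $a$ and $b$ gives $\mathbb Ef_\alpha(X)=\mu$. A censorship either reveals nothing or reveals $z$ with positive probability, so it gives $\mathbb Ef_\alpha(X)<\mu$. Since $\mathbb EV(X)=\mathbb Ef_\alpha(X)+\alpha y$ and a best censorship exists, (c) fails. ∎

*Proof for scale families.* If $W$ is centered, all mixtures of its rescalings are centered. Conversely, suppose that $(W+W_\beta)/2$ is S-shaped about $c_\beta$ for every $\beta$. Along some sequence $\beta\to\infty$, the points $c_\beta$ converge to some $c\in[-\infty,\infty]$.

The pointwise limit of these mixtures is concave on $(-\infty,c)$ and convex on $(c,\infty)$, so it is continuous away from $c$. For $x\ne0$, it equals $(W(x)+\mathbf 1\{x<0\})/2$, which jumps at zero. Hence $c=0$, and $W$ is centered. ∎

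## Appendix B. Missing Proofs in Section 4

*Proof of Theorem 3.* **Sufficiency.** Since $\breve W(0)=W(0)$, we have $C\ge1$. Put
$$\widehat W(x)=\frac{C}{W(0)}\,\breve W(\max\{x,0\}).$$
Then $W\le\widehat W\le(C/W(0))W$ on $\mathbb R$. The function $\widehat W$ is bounded, convex on $[0,\infty)$, and equal to its maximum on $(-\infty,0]$. By Lemma 1, pooled mass $q^{\rm FR}$ is therefore optimal for every $\widehat W_\beta$. Consequently,
$$\mathrm{OPT}(W_\beta)\le U_{\widehat W_\beta}(q^{\rm FR})\le\frac C{W(0)}\,U_{W_\beta}(q^{\rm FR}).$$

**Necessity.** Suppose that no finite $C$ works. Fix an integer $J\ge2$ and put $\rho=J^J+1$. Since $\breve W$ is the infimum of the chords of $W$, there are $0\le x<y<z$ with
$$W(y)>\rho\bigl(\theta W(x)+(1-\theta)W(z)\bigr),\qquad\theta=\frac{z-y}{z-x}.$$
Rescale $W$ so that $z=1$. Define
$$d_0=1-x,\qquad\varepsilon=1-y,\qquad\varphi(d)=\frac{W(1-d)}d,\qquad a=\frac{\varphi(\varepsilon)}{J^J}>0.$$
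The chord inequality gives $\varphi(d_0)\le a$. It also gives $\theta<1/\rho$, because $W(x)\ge W(y)$. Hence $W(1)\le W(y)/(\rho-1)=\varepsilon a$.

For $k=1,\dots,J$, let $d_k$ be the largest $d\in(0,d_0]$ with $\varphi(d)\ge J^ka$. It exists by upper semicontinuity, and $\varepsilon\le d_J\le\dots\le d_1$. Moreover,
$$Jad_1\le W(1-d_1)\le W(1-d_0)\le ad_0,$$
so $d_1\le d_0/2$.

Take the instance with values $x$ and $1$ and prior mean $y$. A scheme corresponds to a random variable $\Delta=1-X\in[0,d_0]$ with mean $\varepsilon$. Put $\beta_k=1/(1-d_k)$.

Consider the scheme with $\Delta=2d_k$ with probability $\varepsilon/(2d_k)$ and $\Delta=0$ otherwise. Since $\beta_k(1-2d_k)\le1-d_k$, it shows that
$$\mathrm{OPT}(W_{\beta_k})\ge\frac{\varepsilon}{2d_k}W(1-d_k)\ge\frac{J^ka\varepsilon}2.$$

Now fix any scheme. If $\Delta\le d_k$, then $W(\beta_kX)\le W(1)\le\varepsilon a$. Otherwise $W(\beta_kX)\le W(X)=\Delta\varphi(\Delta)$. This is at most $J^ka\Delta$, and it is at most $J^{k-1}a\Delta$ when $\Delta>d_{k-1}$. So the scheme's payoff at $\beta_k$ is at most
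$$J^ka\,(e_k+2\varepsilon/J),\qquad e_k=\mathbb E[\Delta;\ d_k<\Delta\le d_{k-1}].$$
Since $\sum_ke_k\le\varepsilon$, some $k$ has $e_k\le\varepsilon/J$. At that $k$, the ratio is at most $6/J$. Let $J\to\infty$. ∎

## Appendix C. Missing Proofs in Section 5

*Proof of Proposition 1.* Let $\lambda_k$ be proportional to $J^{-k}$ for $k=1,\dots,J+1$. Choose $\rho\ge1$ with $e^{-\rho/2}\le\lambda_J/J$. In state $k$, the three actions have utilities $0$, $c_k+d_k$ and $c_k-d_k$, where
$$c_k=\rho^{-k},\qquad d_k=1/\lambda_k\ \ (k\le J),\qquad d_{J+1}=-1/\lambda_{J+1}.$$
At a posterior $\mu$, let $\bar c$ and $\bar d$ be the means of $c$ and $d$, and put $f=\bar c+|\bar d|>0$. The receiver chooses the first action with probability between $e^{-\beta f}/3$ and $e^{-\beta f}$.

Take $\beta_k=\rho^k$ for $k\le J$. Pooling states $k$ and $J+1$ gives $\bar d=0$ and $\bar c\le c_k$. Hence $\mathrm{OPT}(\beta_k)\ge\lambda_k/(3e)$.

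Fix any scheme and put $a_l=\mu_l/\lambda_l$, so that $\mathbb Ea_l=1$. With $S=\sum_{l\le J}a_l$, define $m_k=a_k\min\{1,a_{J+1}/S\}$ for $k\le J$, and set $m_k=0$ if $S=0$. Then
$$\sum_{k\le J}m_k\le a_{J+1},\qquad|\bar d|=|S-a_{J+1}|\ge a_k-m_k.$$
Put $b_k=\sum_{l<k}\mu_l+\lambda_k(a_k-m_k)\in[0,1]$. It satisfies $\beta_kf\ge\rho b_k$. Distinguishing $b_k\ge1/2$ from $b_k<1/2$ gives
$$e^{-\beta_kf}\le e^{-\rho/2}+2(1-b_k)=e^{-\rho/2}+2\lambda_km_k+2\sum_{l>k}\mu_l.$$

Some $k\le J$ has $\mathbb Em_k\le1/J$. Also $\sum_{l>k}\lambda_l\le2\lambda_k/J$. The payoff at $\beta_k$ is therefore at most $7\lambda_k/J$, and the ratio is at most $21e/J<58/J$. ∎
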